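\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ida}{\mathfrak a}
\newcommand{\inv}{^{-1}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Unique division rings of fractions without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

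\begin{document}

\begin{abstract}
We show that uniqueness of the division ring of fractions of a group algebra does not characterise amenability. If $G$ is a micro-supported group of piecewise projective homeomorphisms of the line and $K$ is a field, then the Malcev--Neumann construction gives the only division ring of fractions of $KG$. This applies to Thompson's group $F$ and to the finitely presented non-amenable group of Lodha and Moore. For locally moving $G$ we also describe all Sylvester matrix rank functions on $KG$ in terms of the largest proper quotient of $G$.

As an application of the method, we show that every finitely generated RFRS group is a retract of a finitely generated residually finite group that satisfies L\"uck approximation over every field and along every residual chain.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{division ring of fractions} of a ring $R$ is a division ring that contains $R$ and is generated by it. Two of them are regarded as the same if there is an isomorphism between them fixing $R$. An Ore domain has exactly one. For group algebras, the Ore condition is completely understood.

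\begin{thm}[Tamari \cite{Tam}, Bartholdi--Kielak \cite{BK}]\label{thm:BK}
Let $K$ be a field and let $G$ be a group such that $KG$ is a domain. Then $KG$ is an Ore domain if and only if $G$ is amenable.
\end{thm}

Uniqueness can fail in the absence of amenability: the group algebra of a non-Abelian free group has several division rings of fractions, which are told apart by their inversion heights \cite{HS07,HS15}. One therefore usually singles out a preferred division ring by an extra condition. For a locally indicable group, Hughes proved that at most one division ring of fractions has the linear independence property now called \emph{Hughes-freeness} \cite{Hug}. If $G$ is bi-orderable, it is the division ring $\D_{KG}$ generated by $KG$ inside the ring of Malcev--Neumann series \cite{Mal,Neu49}.

One may ask whether such an extra condition is needed for every non-amenable group. A positive answer to the following question, which we have not seen recorded, would strengthen Theorem~\ref{thm:BK}.

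\begin{q}\label{q:main}
Suppose that $KG$ has exactly one division ring of fractions. Must $G$ be amenable?
\end{q}

We answer this using groups acting on the line. An increasing homeomorphism of $\R$ is \emph{piecewise projective} if $\R$ is a finite union of intervals on each of which it agrees with an element of $\mathrm{PSL}_2(\R)$. Groups of such homeomorphisms are bi-orderable \cite{Mon}. Given a group $G$ of increasing homeomorphisms of $\R$ and a nonempty bounded open interval $I$, write $G_I$ for the subgroup that fixes every point outside $I$. We call $G$ \emph{micro-supported} if every $G_I$ is nontrivial. Following \cite{BMRT}, we call it \emph{locally moving} if no $G_I$ has a global fixed point in $I$.

\begin{mainthm}\label{thm:A}
Let $K$ be a field and let $G$ be a micro-supported group of piecewise projective homeomorphisms of $\R$. Let $\varphi\colon KG\to\mathcal E$ be a homomorphism to a division ring whose restriction to $G$ is injective. Then $\varphi$ extends to an embedding $\D_{KG}\hookrightarrow\mathcal E$. In particular, $\D_{KG}$ is the only division ring of fractions of $KG$.
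\end{mainthm}

Thus Hughes-freeness is automatic for these groups. Thompson's group $F$ acts on $\R$ as a locally moving group of piecewise projective homeomorphisms \cite{CFP}. Building on work of Monod \cite{Mon}, Lodha and Moore added one piecewise projective generator to this copy of $F$ and obtained a finitely presented non-amenable group \cite{LM}.

\begin{maincor}\label{cor:B}
There is a finitely presented non-amenable group whose group algebra over every field has exactly one division ring of fractions. Hence Question~\ref{q:main} has a negative answer.
\end{maincor}

Homomorphisms to division rings are encoded by their rank functions, and these are special cases of \emph{Sylvester matrix rank functions} (Definition~\ref{def:rank}). Other examples come from representations over division rings, from group von Neumann algebras, and from limits of finite models such as sofic approximations. Write $\rk_{KG}$ for the rank function of $\D_{KG}$. Our second theorem accounts for all of these examples at once.

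\begin{mainthm}\label{thm:C}
Let $K$ be a field and let $G$ be a locally moving group of piecewise projective homeomorphisms of $\R$. Let $M$ be the commutator subgroup of the group of compactly supported elements of $G$. Then every Sylvester matrix rank function on $KG$ has the form
\[
\lambda\rk_{KG}+(1-\lambda)\sigma,
\]
where $0\leqslant\lambda\leqslant1$ and $\sigma$ is a Sylvester matrix rank function pulled back from $K[G/M]$.
\end{mainthm}

For $G=F$, the quotient $G/M$ is $\Z^2$. For the simple group $G=[F,F]$, the rank functions form a segment whose endpoints come from $\D_{KG}$ and from the augmentation map. The closest earlier result that we know of is the classification of the characters of Thompson's groups by Dudko and Medynets \cite{DM}. Theorem~\ref{thm:C} is a counterpart for rank functions, valid in every characteristic.

The method also applies to the approximation problem for Betti numbers. A \emph{residual chain} in $G$ is a descending sequence of finite-index normal subgroups $G_i$ with trivial intersection. L\"uck proved that the normalised rational Betti numbers along a residual chain converge to the $\ell^2$-Betti numbers \cite{Luc}. In positive characteristic, the problem is to decide for which groups the limit exists and is independent of the chain; see the survey \cite{JZ19}. This is known for amenable groups \cite{LLS}. We obtain it for a family of groups with free subgroups that is large enough to contain, as retracts, all finitely generated residually finite rationally solvable (RFRS) groups. The only fact about these that we need is that they are residually poly-$\Z$ \cite[Proposition 4.4]{JZ21}.

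\begin{mainthm}\label{thm:D}
Every finitely generated residually poly-$\Z$ group is a retract of a finitely generated, torsion-free, residually finite group $G$ that contains a non-Abelian free group and has the following properties for every field $K$.
\begin{enumerate}
\item The algebra $KG$ has exactly one division ring of fractions $\D$.
\item If $X$ is a free $G$-CW complex with finitely many orbits of cells in each dimension, then for every residual chain $(G_i)$ and every $p\geqslant0$,
\[
\lim_{i\to\infty}\frac{b_p(G_i\backslash X;K)}{[G:G_i]}=\dim_{\D}H_p\bigl(\D\otimes_{KG}C_\bullet(X;K)\bigr).
\]
\end{enumerate}
\end{mainthm}

We stress that Theorem~\ref{thm:D} is a partial result on the approximation problem. It makes no claim about arbitrary residual chains in the retract.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} collects the facts about rank functions and localisation that we need.

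In Section~\ref{sec:integral} we show that a rank function is integer-valued provided that, for enough maps onto $\Z$, a matrix has full rank as soon as its leading term does. The induction is that of Hughes, in the form given by Dicks, Herbera, and S\'anchez \cite{DHS}. Jaikin-Zapirain and L\'opez-\'Alvarez adapted it to $*$-regular rings to prove the strong Atiyah conjecture for locally indicable groups \cite{JL}. We give a full proof because we cannot assume regularity.

Section~\ref{sec:unique} derives the condition on leading terms from the presence of commuting conjugates, and proves Theorem~\ref{thm:A}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:class}, and Theorem~\ref{thm:D} in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\begin{rem*}
Throughout, $K$ is a commutative field. Rings and their homomorphisms are unital.
\end{rem*}

\subsection{Rank functions}

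\begin{defn}\label{def:rank}
A \emph{Sylvester matrix rank function}, or simply a \emph{rank function}, on a ring $R$ assigns a real number $\rho(A)\geqslant0$ to each finite matrix $A$ over $R$, so that
\begin{enumerate}
\item zero matrices have rank $0$, and $\rho(1)=1$;
\item $\rho(AB)\leqslant\min\{\rho(A),\rho(B)\}$;
\item $\rho(\diag(A,B))=\rho(A)+\rho(B)$;
\item $\rho\smat AC0B\geqslant\rho(A)+\rho(B)$.
\end{enumerate}
An $n\times n$ matrix $A$ is \emph{full} if $\rho(A)=n$.
\end{defn}

The axioms imply that $\rho$ is unchanged by multiplication by invertible matrices, that $\rho(A+B)\leqslant\rho(A)+\rho(B)$, and that an $m\times n$ matrix has rank at most $\min\{m,n\}$. Convex combinations and pointwise ultralimits of rank functions are rank functions.

The only rank function on a division ring is the usual one. Every homomorphism from $R$ to a division ring induces a rank function on $R$. By a theorem of Cohn, this function determines the division ring generated by the image of $R$, up to an isomorphism compatible with the maps from $R$ \cite[Theorem 4.4.1]{Cohn}.

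If $U\leqslant R^n$ is a left submodule, let $\rho(U)$ be the supremum of the ranks of the matrices whose rows lie in $U$. If $\langle A\rangle$ denotes the module generated by the rows of $A$, then $\rho(\langle A\rangle)=\rho(A)$. The following properties are standard.

\begin{lem}\label{lem:rank}
Let $\rho$ be a rank function on $R$.
\begin{enumerate}
\item $\rho(AB)+\rho(BC)\leqslant\rho(B)+\rho(ABC)$.
\item Multiplication by a full matrix, on either side, preserves rank.
\item A square matrix whose entries commute and whose determinant has rank $1$ is full.
\item $\rho(U+V)+\rho(U\cap V)\leqslant\rho(U)+\rho(V)$ for all left submodules $U,V\leqslant R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Row and column operations turn $\diag(ABC,B)$ into $\smat{0}{AB}{-BC}{B}$, which gives (1). Taking $B=I_n$ in (1), we get $\rho(AC)\geqslant\rho(A)+\rho(C)-n$, and (2) follows. For (3), multiply by the adjugate matrix.

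For (4), let the rows of $A$, $B$, and $C$ lie in $U\cap V$, $U$, and $V$, respectively. Row and column operations give
\[
\rho(U)+\rho(V)\geqslant
\rho\begin{pmatrix}A&0\\B&0\\0&A\\0&C\end{pmatrix}
=\rho\begin{pmatrix}A&0\\B&B\\0&A\\0&C\end{pmatrix}
\geqslant\rho(A)+\rho\begin{pmatrix}B\\C\end{pmatrix}.
\]
Now take suprema.
\end{proof}

By Lemma~\ref{lem:rank}(4), the submodules that contain $U$ and have the same rank as $U$ are closed under finite sums. They are also closed under directed unions, so there is a largest one. We call it the \emph{closure} $\overline U$. If $U\leqslant V$ and $\rho(U)=\rho(V)$, then $\overline U=\overline V$. If $h\in R$ is a unit, then $\overline{Uh}=\overline Uh$.

\subsection{Localisation}

\begin{prop}\label{prop:loc}
Every rank function on a ring $R$ is pulled back along a homomorphism $R\to S$ from a rank function on a ring $S$ in which all nonzero elements have positive rank and all full matrices are invertible.
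\end{prop}

\begin{proof}
By a theorem of Schofield, a rank function extends to the universal localisation at any set of full matrices \cite[Theorem 7.4]{Sch}; see also \cite{Li}. Invert all full matrices, repeat countably many times, and take the direct limit. The elements of rank $0$ form a two-sided ideal. By subadditivity, the rank function descends to the quotient $S$ by this ideal. A full matrix over $S$ lifts to a full matrix at a finite stage, so it is invertible.
\end{proof}

We will use the following familiar linearisation twice.

\begin{lem}\label{lem:lin}
Let $R$ be a subring of a ring $S$. Let $\mathcal L$ be a set of invertible square matrices over $S$ that contains $1$, and contains $\smat AC0B$ whenever $A,B\in\mathcal L$ and $C$ is a matrix over $R$. Let $R_{\mathcal L}$ be the set of elements $cA\inv b$, where $A\in\mathcal L$, and $c$ and $b$ are a row and a column over $R$.
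\begin{enumerate}
\item $R_{\mathcal L}$ is a subring containing $R$.
\item Every matrix over $R_{\mathcal L}$ has the form $CA\inv B$, with $A\in\mathcal L$ and $B,C$ over $R$.
\item If $A$ and $\smat Abc0$ lie in $\mathcal L$, then $cA\inv b$ is a unit of $R_{\mathcal L}$.
\end{enumerate}
\end{lem}

\begin{proof}
Block diagonal matrices give closure under sums, and also give (2). The upper right block of the inverse of $\smat A{-bc'}0{A'}$ is $A\inv bc'(A')\inv$, which gives closure under products. In (3), the Schur complement $-cA\inv b$ is invertible, and its inverse is the lower right entry of $\smat Abc0\inv$.
\end{proof}

\section{Leading terms and integrality}\label{sec:integral}

\begin{defn}
Let $\rho$ be a rank function on $KG$ and let $H\leqslant G$. We say that $\rho$ has the \emph{leading term property at $H$} if there are an epimorphism $\chi\colon H\to\Z$ and an element $t\in\chi\inv(1)$ with the following property. Whenever $A$ and $B$ are square matrices of the same size over $K[\ker\chi]$ and $A$ is full, the matrix $A+Bt$ is full.
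\end{defn}

\begin{thm}\label{thm:integral}
Let $\rho$ be a rank function on $KG$ with the leading term property at every nontrivial finitely generated subgroup. Then $\rho$ is induced by a homomorphism from $KG$ to a division ring.
\end{thm}

Fix such a $\rho$ and a homomorphism $KG\to S$ as in Proposition~\ref{prop:loc}. We use the same symbols for elements of $KG$ and their images. For $N\leqslant G$, let $S_N\subseteq S$ be the ring obtained by applying Lemma~\ref{lem:lin} to the image of $KN$ and the set of full matrices over it. If $cA\inv b\in S_N$ is a unit of $S$, then $\smat Abc0$ is invertible and therefore full. Hence an element of $S_N$ that is a unit of $S$ is a unit of $S_N$.

\subsection{Laurent expansions}

Let $H$, $\chi$, and $t$ be as in the leading term property, and put $N=\ker\chi$. Conjugation by $t$ preserves $S_N$, so we can form the skew Laurent series ring $S_N((z))$. Its elements are the series $\sum_{n\geqslant n_0}s_nz^n$, and multiplication is determined by $zs=(tst\inv)z$.

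We work in the product $S\times S_N((z))$. Embed $S_N$ diagonally and put $x=(t,z)$. For an element $f$ of the product, we call the first component its \emph{value}, and the coefficients of the second component its \emph{coefficients}.

\begin{lem}\label{lem:laurent}
There is a subring $\Lambda\subseteq S\times S_N((z))$ containing $S_N$ and $x^{\pm1}$ such that the following hold for every $f\in\Lambda$.
\begin{enumerate}
\item If all coefficients of $f$ vanish, then so does its value.
\item If the lowest nonzero coefficient of $f$ is a unit, then $f$ is a unit of $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be a square matrix over $S_N$. Write $T=CA\inv B$, where $A$, $B$, and $C$ are matrices over $KN$ and $A$ is full. The matrix
\[
\begin{pmatrix}A&Bt\\C&I\end{pmatrix}
=\begin{pmatrix}A&0\\C&I\end{pmatrix}+\begin{pmatrix}0&B\\0&0\end{pmatrix}t
\]
is full by the leading term property. Its Schur complement $I-Tt$ is therefore invertible over $S$. The matrix $I-Tz$ is inverted by a geometric series, so $I-Tx$ is invertible.

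Consequently, Lemma~\ref{lem:lin} applies to $S_N$ and the set $\mathcal L$ of matrices $A+Bx$, where $A$ and $B$ are over $S_N$ and $A$ is invertible over $S_N$. Call the resulting ring $\Lambda^+$. Each of its elements can be written as
\begin{equation}\label{eq:real}
f=c(I-Tx)\inv b
\end{equation}
with $c$, $T$, and $b$ over $S_N$. The ring $\Lambda^+$ contains $x$, which is an entry of $\smat1{-x}01\inv$, and satisfies $x\Lambda^+x\inv=\Lambda^+$. Hence $\Lambda=\bigcup_{k\geqslant0}\Lambda^+x^{-k}$ is a ring. It is enough to prove (1) and (2) for $f$ as in \eqref{eq:real}.

Suppose that all coefficients of $f$ vanish. Then $c(Tt)^nb=0$ for every $n\geqslant0$. Put $W=I-Tt$ and let $m$ be its size, so that $cW^nb=0$ for every $n\geqslant0$. The matrix
\[
\bigl(cW^{i-j-1}b\bigr)_{1\leqslant i,j\leqslant r}
\]
is upper triangular, and each of its diagonal entries is the value $s=cW\inv b$ of $f$. It is also the product of an $r\times m$ matrix and an $m\times r$ matrix. Thus $r\rho(s)\leqslant m$ for all $r$, and $s=0$. This proves (1).

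If the constant coefficient $cb$ of $f$ is zero, then
\[
f=c(I-Tx)\inv\,T(tbt\inv)\,x\in\Lambda^+x.
\]
After multiplying by a power of $x$, we may therefore assume in (2) that $cb$ is a unit. Then $\smat Ibc0$ is invertible over $S_N$, so $\smat{I-Tx}bc0\in\mathcal L$, and Lemma~\ref{lem:lin}(3) applies.
\end{proof}

\subsection{Rational expressions}

We define \emph{expressions} and their values in $S$ recursively. An expression is a finite, possibly empty, formal sum of \emph{monomials}
\[
\mu=\kappa E_1\inv\cdots E_l\inv g\qquad(\kappa\in K,\ g\in G,\ l\geqslant0).
\]
Each \emph{denominator} $E_j$ must be a previously constructed expression whose value is a unit. It must also be \emph{normalised}, meaning that it is nonempty and that its first monomial ends in $g=1$. Values are defined by carrying out the indicated operations.

The \emph{letters} of an expression are the group elements that occur in it at any depth. An expression is \emph{over $N$} if all its letters lie in the subgroup $N$. In that case its value lies in $S_N$.

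Define the \emph{weight} of a monomial and the \emph{complexity} of an expression $E=\mu_1+\dots+\mu_n$ to be the ordinals
\[
w(\mu)=\bigoplus_{j=1}^l\omega^{|E_j|},\qquad |E|=\bigoplus_{i=1}^n\omega^{w(\mu_i)}.
\]
Here $\oplus$ is the natural sum of ordinals. It is commutative and strictly increasing in each argument, and a finite natural sum of ordinals smaller than $\omega^\alpha$ is smaller than $\omega^\alpha$. All complexities lie below $\varepsilon_0$, so the denominators of $E$ have smaller complexity than $E$.

We record three operations. Each preserves the property of being over a subgroup, provided that in (a) the element $g$ normalises that subgroup.
\begin{enumerate}
\item[(a)] Conjugating every letter by $g\in G$ conjugates the value. It preserves complexity and normalisation.
\item[(b)] By (a), the product of the values of two monomials is the value of a monomial whose denominators are conjugates of the original ones. The weights add.
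\item[(c)] A nonempty expression $E$ can be written as $E'g$, where $E'$ is normalised and $|E'|=|E|$. If its value is a unit, then the inverse is the value of the monomial $(g\inv E'g)\inv g\inv$. This monomial has a single denominator, of complexity $|E|$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
We show by induction on $|E|$ that the value of every expression $E$ is zero or a unit. By (b) and (c), the values then form a division subring of $S$ containing the image of $KG$, which proves the theorem.

We may assume that $E$ is normalised. Let $H$ be the group generated by its letters. If $H$ is trivial, then the value of $E$ lies in $K$. Otherwise, choose $\chi$, $t$, and $N$ for $H$, and let $\Lambda$ be given by Lemma~\ref{lem:laurent}. Note that $E$ is not over $N$.

\smallskip
\noindent\emph{Claim.} Let $E'$ be a normalised expression over $H$, but not over $N$, with $|E'|\leqslant|E|$. Then there is an element of $\Lambda$ that has the same value as $E'$, and whose coefficients are values of expressions over $N$ of complexity less than $|E'|$.
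\smallskip

We prove the claim by induction on $|E'|$. Consider a monomial $\mu=\kappa E_1\inv\cdots E_l\inv g$ of $E'$. We lift each of its factors to $\Lambda$. The letter $g$ lifts to $(gt^{-\chi(g)})x^{\chi(g)}$. If $E_j$ is over $N$, then the inverse of its value lies in $S_N\subseteq\Lambda$.

If $E_j$ is not over $N$, the claim for $E_j$ provides a lift $f_j$ of its value. By the outer induction, each coefficient of $f_j$ is zero or a unit. They are not all zero, by Lemma~\ref{lem:laurent}(1), so $f_j$ is invertible in $\Lambda$. Expanding a geometric series shows that each coefficient of $f_j\inv$ is a polynomial in conjugates, by powers of $t$, of the coefficients of $f_j$ and of the inverse of the lowest one. By (a)--(c), it is the value of an expression over $N$ all of whose denominators have complexity less than $|E_j|$.

Multiplying the lifts of the factors, we obtain a lift of the value of $\mu$. There are two cases.
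\begin{enumerate}
\item[(i)] Every $E_j$ is over $N$. Then the lift is concentrated in degree $\chi(g)$. Its coefficient in this degree is the value of a monomial over $N$ of weight $w(\mu)$.
\item[(ii)] Some $E_j$ is not over $N$. Then each coefficient of the lift is the value of a finite sum of monomials over $N$ of weight less than $w(\mu)$. Such a sum has complexity less than $\omega^{w(\mu)}$.
\end{enumerate}
Now add the lifts of all monomials of $E'$. The coefficient in degree $n$ is the value of an expression over $N$ of complexity at most $|E'|$. Equality would require every monomial to be of type (i) with $\chi(g)=n$. Since $E'$ is normalised, this would give $n=0$, and $E'$ would be over $N$. This proves the claim.

Apply the claim to $E$. By induction, each coefficient of the resulting lift is zero or a unit. Lemma~\ref{lem:laurent} now shows that the value of $E$ is zero or a unit.
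\end{proof}

\begin{cor}\label{cor:convex}
Let $\mathcal C$ be a convex set of rank functions on $KG$, each of which has the leading term property at every nontrivial finitely generated subgroup. Then $\mathcal C$ has at most one element.
\end{cor}

\begin{proof}
For each matrix $A$, the set $\{\rho(A):\rho\in\mathcal C\}$ is a convex subset of $\R$. By Theorem~\ref{thm:integral}, it is contained in $\Z$.
\end{proof}

\section{Commuting conjugates and uniqueness}\label{sec:unique}

\begin{defn}
A rank function $\rho$ on $KG$ is \emph{fixed-point-free} if $\rho(1-g)=1$ for all $g\in G\smallsetminus\{1\}$.
\end{defn}

\begin{defn}\label{def:dist}
Let $L\trianglelefteq H\leqslant G$. We say that $G$ \emph{distinguishes the cosets} of $L$ in $H$ if the following holds. For every finite set $Y\subseteq L$ and all $h_1,\dots,h_r\in H$ in distinct cosets of $L$, there is an element $u\in G$ centralising $Y$ whose conjugates $h_i\inv uh_i$ are distinct and commute with each other.
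\end{defn}

Put $Q=H/L$ and choose a lift $\tilde q\in H$ of each $q\in Q$. Let $P$ be a square matrix over $KH$. Let $\Sigma\subseteq Q$ be a finite set that contains $1$ and the images of all group elements occurring in $P$. Given a finite set $\Phi\subseteq Q$, write
\[
\tilde qP=\sum_{p\in\Phi\Sigma}P_{q,p}\,\tilde p\qquad(q\in\Phi),
\]
where the $P_{q,p}$ are matrices over $KL$. Let $P^\Phi$ be the block matrix $(P_{q,p})_{q\in\Phi,\,p\in\Phi\Sigma}$.

The next lemma is a version for rank functions of Dedekind's argument for the independence of field automorphisms.

\begin{lem}\label{lem:vand}
If $G$ distinguishes the cosets of $L$ in $H$ and $\rho$ is fixed-point-free, then
\[
|\Phi|\,\rho(P)\leqslant\rho(P^\Phi)\leqslant|\Phi\Sigma|\,\rho(P).
\]
\end{lem}

\begin{proof}
Put $r=|\Phi\Sigma|$. Choose $u\in G$ centralising every group element that occurs in $P^\Phi$, such that the elements $u_p=\tilde p\inv u\tilde p$, for $p\in\Phi\Sigma$, are distinct and commute. Consider the block matrix
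\[
U=\bigl(u^j\tilde p\,I\bigr)_{p\in\Phi\Sigma,\ 0\leqslant j<r}
=\diag(\tilde p\,I)\cdot\bigl(u_p^jI\bigr)_{p,j}.
\]
The Vandermonde determinant of the $u_p$ is a product of differences of distinct group elements. Each difference has rank $1$, so $U$ is full by Lemma~\ref{lem:rank}(2) and (3). For the same reason, the submatrix $U''$ indexed by $p\in\Phi$ and $0\leqslant j<|\Phi|$ is full.

The $(q,j)$ block of $P^\Phi U$ is
\[
\sum_pP_{q,p}u^j\tilde p=u^j\sum_pP_{q,p}\tilde p=u^j\tilde qP.
\]
In other words, $P^\Phi U=U'\diag(P,\dots,P)$, where there are $r$ copies of $P$ and $U'$ consists of the block rows of $U$ indexed by $\Phi$. Since $\rho(P^\Phi U)=\rho(P^\Phi)$, the upper bound follows. The first $|\Phi|$ block columns of $P^\Phi U$ form the matrix $U''\diag(P,\dots,P)$, which has rank $|\Phi|\rho(P)$. This gives the lower bound.
\end{proof}

\begin{prop}\label{prop:lead}
Suppose that $G$ distinguishes the cosets of $L$ in $H$, and that $H/L$ is amenable and maps onto $\Z$. Then every fixed-point-free rank function $\rho$ on $KG$ has the leading term property at $H$.
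\end{prop}

\begin{proof}
Let $\chi\colon H\to\Z$ be an epimorphism that factors through $Q=H/L$, and let $\chi(t)=1$. Let $A$ and $B$ be $m\times m$ matrices over $K[\ker\chi]$ with $A$ full, and put $P=A+Bt$. We use the same set $\Sigma$ for $A$ and $P$.

The block $P_{q,p}$ vanishes unless $\chi(p)-\chi(q)\in\{0,1\}$, and it equals $A_{q,p}$ when $\chi(p)=\chi(q)$. If we group rows and columns according to the value of $\chi$, then $P^\Phi$ is block triangular, and its block diagonal part is $A^\Phi$. Hence Lemma~\ref{lem:vand} gives
\[
|\Phi\Sigma|\,\rho(P)\geqslant\rho(P^\Phi)\geqslant\rho(A^\Phi)\geqslant|\Phi|\,m.
\]
Since $Q$ is amenable, the ratio $|\Phi|/|\Phi\Sigma|$ can be made arbitrarily close to $1$. Therefore $\rho(P)=m$.
\end{proof}

\begin{thm}\label{thm:fpf}
Let $G$ be a micro-supported group of piecewise projective homeomorphisms of $\R$. Then $\rk_{KG}$ is the only fixed-point-free rank function on $KG$.
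\end{thm}

\begin{proof}
The fixed-point-free rank functions form a convex set containing $\rk_{KG}$. By Corollary~\ref{cor:convex}, it suffices to verify the hypotheses of Proposition~\ref{prop:lead} for every nontrivial finitely generated $H\leqslant G$.

Let $\xi\in[-\infty,\infty)$ be the infimum of the set of points moved by $H$. Each $h\in H$ agrees, on some interval $(\xi,\eta)$, with an element $\theta(h)\in\mathrm{PSL}_2(\R)$ that fixes the point of $\R P^1$ corresponding to $\xi$. This defines a homomorphism $\theta$ from $H$ to a copy of the affine group $\R\rtimes\R_{>0}$. It is nontrivial, since otherwise a finite generating set of $H$ would fix an interval $(\xi,\eta)$ pointwise.

Put $L=\ker\theta$. The group $H/L$ is metabelian, hence amenable. Either its image in $\R_{>0}$ is nontrivial, or it is a nontrivial subgroup of $\R$. Being finitely generated, it maps onto $\Z$ in both cases.

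Let $Y\subseteq L$ be finite and let $h_1,\dots,h_r\in H$ lie in distinct cosets of $L$. There is an interval $(\xi,\eta)$ on which $Y$ acts trivially and each $h_i\inv$ agrees with $\theta(h_i)\inv$. Distinct elements of $\mathrm{PSL}_2(\R)$ agree at no more than two points of $\R P^1$. So there is a bounded open interval $I\subseteq(\xi,\eta)$ whose images $h_i\inv I$ are pairwise disjoint. Choose $1\neq u\in G_I$. Then $u$ centralises $Y$, and the elements $h_i\inv uh_i$ are nontrivial and have disjoint supports. Thus $G$ distinguishes the cosets of $L$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}]
Since $\varphi(g)\neq1$ for $g\neq1$, the rank function induced by $\varphi$ is fixed-point-free. By Theorem~\ref{thm:fpf} it equals $\rk_{KG}$. Cohn's theorem then identifies the division ring generated by $\varphi(KG)$ with $\D_{KG}$. The Lodha--Moore group contains the piecewise projective copy of $F$, so it is micro-supported, and the corollary follows.
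\end{proof}

\section{Classification of rank functions}\label{sec:class}

In this section $G$ is a locally moving group of piecewise projective homeomorphisms of $\R$. Intervals are nonempty, bounded, and open unless stated otherwise. Put $G_c=\bigcup_IG_I$ and $M=[G_c,G_c]$. Let $\ida$ be the kernel of $KG\to K[G/M]$. As a left ideal, it is generated by the elements $1-g$ with $g\in M$.

We begin with some standard facts, proved by Higman's commutator trick; compare \cite{BMRT}.

\begin{lem}\label{lem:higman}
Let $I$ be an interval.
\begin{enumerate}
\item The centre of $G_I$ is trivial.
\item A nontrivial normal subgroup of $G_I$, or of $G$, contains a $G$-conjugate of each finite subset of $M$.
\item The group $M$ is nontrivial and perfect, and $\ida^2=\ida$.
\end{enumerate}
\end{lem}

\begin{proof}
A nontrivial $g\in G_I$ moves some interval $J\subseteq I$ off itself, and so it commutes with no nontrivial element of $G_J$. This proves (1).

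Next, every $G_I$-orbit in $I$ is dense in $I$. If not, the complement in $I$ of an orbit closure would have a component with an endpoint $\xi\in I$. An element supported near $\xi$ would move $\xi$ into that component, which is impossible.

It follows that any compact interval $[\xi,\eta]$ can be mapped into any interval $J$ by an element of $G$. Indeed, first move $\xi$ to a point $\xi'\in J$. Then move the image of $\eta$ into $J$ by an element supported to the right of $\xi'$.

Now let $g\neq1$ belong to a normal subgroup $N$ as in (2). Choose an interval $J$ with $gJ\cap J=\varnothing$; in the first case it necessarily lies in $I$. For $u,v\in G_J$, the element $[u,g]=ugu\inv g\inv$ is the product of $u$ and an element supported in $gJ$. Hence $[u,v]=[[u,g],v]\in N$. A finite subset of $M$ lies in $[G_{J'},G_{J'}]$ for some interval $J'$, and $J'$ can be mapped into $J$. This proves (2).

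By (1), $M$ meets every $G_I$ nontrivially. The proof of (1) then shows that $M$ is non-Abelian. So $[M,M]$ is a nontrivial normal subgroup of $G$, and it equals $M$ by (2). Finally, $g\mapsto1-g$ defines a homomorphism $M\to\ida/\ida^2$, which is trivial because $M$ is perfect.
\end{proof}

The condition $\rho(\ida)=1$ below plays the role of the absence of $M$-invariant vectors. The proof is modelled on the Mautner phenomenon for unitary representations.

\begin{prop}\label{prop:mautner}
If $\rho$ is a rank function on $KG$ with $\rho(\ida)=1$, then $\rho=\rk_{KG}$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:fpf}, it is enough to show that $\rho(1-g)=1$ for $g\neq1$. Choose an interval $I$ whose translates $g^nI$ are pairwise disjoint. Fix $r\geqslant1$, disjoint intervals $I_1,\dots,I_r\subseteq I$, and nontrivial elements $a_j\in G_{I_j}$. In the module $KG^r$, with standard basis $e_1,\dots,e_r$, put
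\[
v=(a_1,\dots,a_r),\qquad v_n=g^nvg^{-n},\qquad U_k=\sum_{n\geqslant k}KG\,v_n.
\]
We have $g^nv=v_ng^n$, and $g^n-1$ is a left multiple of $1-g$. So $U_0$ lies in the module generated by $v$ and the rows $(1-g)e_j$. Hence
\begin{equation}\label{eq:upper}
\rho(U_0)\leqslant1+r\rho(1-g).
\end{equation}

We claim that $\rho(U_0)=r$. The submodule $U_1=U_0g\inv$ of $U_0$ has the same rank as $U_0$, so the two have a common closure $Z$. Every $h\in G_I$ commutes with the entries of $v_n$ for $n\geqslant1$. Thus $U_1h=U_1$, and so $Zh=Z$. It follows that $hvh\inv\in Z$. Taking $h\in G_{I_j}$, we obtain
\[
v-hvh\inv=(a_j-ha_jh\inv)e_j\in Z.
\]

The set $L_j=\{y\in G:(1-y)e_j\in Z\}$ is a subgroup, since $1-yy'=(1-y)+y(1-y')$. We have just shown that it contains $a_j\inv c$ for every $c$ in the conjugacy class $C$ of $a_j$ in $G_{I_j}$. Hence it contains $\langle C\inv C\rangle$. This is a normal subgroup of $G_{I_j}$, and it is nontrivial by Lemma~\ref{lem:higman}(1). So $L_j$ contains a conjugate of each finite subset of $M$.

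Since $\rho(\ida)=1$, there are finite sets $Y\subseteq M$ for which the column $(1-y)_{y\in Y}$ has rank arbitrarily close to $1$. Conjugation does not change this rank, so the same holds with $Y\subseteq L_j$. Taking a block diagonal sum over $j$, we conclude that $\rho(Z)=r$, as claimed.

By \eqref{eq:upper}, $\rho(1-g)\geqslant1-1/r$ for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\rho$ be a rank function on $KG$. Put $\lambda=\rho(\ida)$ and abbreviate $\rk_{KG}$ to $\rk$. If $\lambda=0$, then $\rho$ is pulled back from $K[G/M]$, so assume that $\lambda>0$.

For a matrix $A$, define
\[
\rho_\ida(A)=\rho(\ida\langle A\rangle)=\sup\{\rho(XA):X\text{ is a matrix over }\ida\}.
\]
Since $\ida$ is a two-sided ideal, $\rho_\ida$ satisfies axiom (2) of Definition~\ref{def:rank}. Axioms (3) and (4) follow by considering block diagonal matrices $X$. Thus $\rho_\ida/\lambda$ is a rank function. It assigns to $\ida$ the rank $\rho(\ida^2)/\lambda=1$, so Proposition~\ref{prop:mautner} gives
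\begin{equation}\label{eq:part}
\rho_\ida=\lambda\rk.
\end{equation}
Fix $1\neq h\in M$ and put $e=1-h$. Then $\lambda=\rho_\ida(e)\leqslant\rho(e)\leqslant\rho(\ida)$, so $\rho(e)=\lambda$.

Let $A^*$ be obtained from $A$ by transposing and inverting all group elements, and put $\rho^*(A)=\rho(A^*)$. This is a rank function, and $\rk^*=\rk$ by Theorem~\ref{thm:fpf}. Since $\rho^*(e)=\rho(e)>0$, the preceding paragraph applies to $\rho^*$ and shows that $\rho^*(\ida)=\lambda$.

For an $m\times n$ matrix $A$, define
\[
\tau_\rho(A)=\rho\bigl(\langle A\rangle+\ida^{\oplus n}\bigr)-\lambda n\geqslant0.
\]
We claim that
\begin{equation}\label{eq:sandwich}
\tau_\rho(A)\leqslant\rho(A)-\lambda\rk(A)\leqslant\tau_{\rho^*}(A^*).
\end{equation}
The first inequality follows from Lemma~\ref{lem:rank}(4) and \eqref{eq:part}, because $\langle A\rangle\cap\ida^{\oplus n}$ contains $\ida\langle A\rangle$.

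For the second, let $B=(A\ \ eI_m)$ and write $A=BC$. For every matrix $X$ over $\ida$ with $m$ columns, Lemma~\ref{lem:rank}(1) gives
\[
\rho(XB)+\rho(A)\leqslant\rho(B)+\rho(XA)\leqslant\rho(B)+\lambda\rk(A).
\]
The supremum of $\rho(XB)$ is $\lambda\rk(B)=\lambda m$. Moreover, $\rho(B)=\rho^*(B^*)\leqslant\tau_{\rho^*}(A^*)+\lambda m$. This proves \eqref{eq:sandwich}.

Applying \eqref{eq:sandwich} to $\rho^*$ and $A^*$ gives the reverse inequalities. Hence its three terms are equal; call their common value $\tau(A)$. The three descriptions of $\tau$ give the following.
\begin{itemize}
\item By the first, $\tau(A)$ depends only on $A$ modulo $\ida$, we have $\tau(A'A)\leqslant\tau(A)$, and $\tau$ satisfies axiom (4).
\item By the second, $\tau$ vanishes on zero matrices, satisfies axiom (3), and has $\tau(1)=1-\lambda$.
\item By the third, $\tau(AA')\leqslant\tau(A)$.
\end{itemize}
If $\lambda=1$, then $\tau(A)\leqslant\tau(I_n)=0$ and $\rho=\rk$. Otherwise $\sigma=\tau/(1-\lambda)$ is a rank function pulled back from $K[G/M]$, and $\rho=\lambda\rk+(1-\lambda)\sigma$.
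\end{proof}

\section{Application to L\"uck approximation}\label{sec:app}

\subsection{The group}

Let $\Gamma_0$ be finitely generated and residually poly-$\Z$. Choose epimorphisms $\Gamma_0\to P_k$, for $k\geqslant1$, onto poly-$\Z$ groups, whose kernels decrease and intersect trivially. Let $F_2$ be free on $a$ and $b$, and let $N_k$ be its free nilpotent quotient of class $k$. Put
\[
\Gamma=\Gamma_0\times F_2,\qquad Q_k=P_k\times N_k.
\]
The groups $Q_k$ are poly-$\Z$, and the kernels of the maps $\Gamma\to Q_k$ decrease and intersect trivially.

We need a finitely generated $\Z\Gamma$-module in which each of these kernels is the stabiliser of a vector. We find it inside an infinite product by isolating single coordinates, a device that goes back to B.~H.~Neumann \cite{Neu37}.

\begin{lem}\label{lem:module}
There is a cyclic $\Z\Gamma$-module $V$, torsion-free as an Abelian group, such that $V\rtimes\Gamma$ is residually finite and, for each $k\geqslant1$, some $u_k\in V$ has stabiliser $\ker(\Gamma\to Q_k)$.
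\end{lem}

\begin{proof}
Let $W_k$ be the free Abelian group with basis elements $e_i$ and $e_{i,q}$, where $i\in\Z/2^{k+1}$ and $q\in N_k$. Let $F_2$ act on $W_k$ by the automorphisms
\[
be_i=e_{i+1},\quad be_{i,q}=e_{i+1,bq},\quad ae_{i,q}=e_{i,aq},\quad
ae_i=\begin{cases}e_i+e_{i,1}&\text{if }i=2^k,\\e_i&\text{otherwise.}\end{cases}
\]
For $j\geqslant1$, put $w_j=b^{-2^j}ab^{2^j}$. We have $2^j\equiv2^k\pmod{2^{k+1}}$ only when $j=k$. So in $W_k$, the vector $(w_j-1)e_0$ is zero for $j\neq k$, and has the form $e_{0,q}$ for $j=k$. The stabiliser of $e_{0,q}$ is $\ker(F_2\to N_k)$, because the elements of this kernel have exponent sum zero in $b$.

Regard $V_k=\Z P_k\otimes_\Z W_k$ as a module over $\Gamma=\Gamma_0\times F_2$. Let $V\leqslant\prod_kV_k$ be the submodule generated by $v=(1\otimes e_0)_k$. The vector $u_k=(w_k-1)v$ has a single nonzero coordinate, of the form $1\otimes e_{0,q}\in V_k$. It therefore has the required stabiliser.

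In the definition of $V_k$, we may replace $P_k$ and $N_k$ by finite quotients and $\Z$ by $\Z/n$. This produces finite quotient modules of $V_k$. They separate points, since $P_k$ and $N_k$ are residually finite. Hence every nonzero element of $V$ survives in a finite quotient of $V\rtimes\Gamma$. The other nontrivial elements survive in finite quotients of $\Gamma$.
\end{proof}

Put $G=V\rtimes\Gamma$. This group is finitely generated, torsion-free, and residually finite. It contains $F_2$ and retracts onto $\Gamma_0$.

\subsection{Its rank functions}

Let $\mathcal C$ be the set of rank functions $\rho$ on $KG$ such that $\rho(\alpha)=1$ for every nonzero $\alpha\in KG$ supported in an Abelian subgroup. This set is convex, and its members are fixed-point-free.

\begin{prop}\label{prop:C}
The set $\mathcal C$ has at most one element. Any element of $\mathcal C$ is induced by an embedding of $KG$ in a division ring.
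\end{prop}

\begin{proof}
Let $H\leqslant G$ and $L=\ker(H\to Q_k)$. Then $u_k$ centralises $L$. Its conjugates by elements in distinct cosets of $L$ are distinct elements of the Abelian group $V$. Thus $G$ distinguishes the cosets of $L$ in $H$.

Let $\rho\in\mathcal C$, and let $H$ be nontrivial and finitely generated. If $H\nleqslant V$, then the image of $H$ in some $Q_k$ is a nontrivial poly-$\Z$ group. By Proposition~\ref{prop:lead}, $\rho$ has the leading term property at $H$.

If $H\leqslant V$, then $KH$ is a Laurent polynomial ring, and a square matrix $A$ over it is full if and only if $\det A\neq0$. One direction is Lemma~\ref{lem:rank}(3). For the other, a matrix with zero determinant annihilates a nonzero column, which has rank $1$, so the matrix is not full by Lemma~\ref{lem:rank}(2). Now take any epimorphism $\chi\colon H\to\Z$ and any $t\in\chi\inv(1)$. If $A$ and $B$ are over $K[\ker\chi]$, then the constant term of $\det(A+Bt)$ is $\det A$. Hence $\rho$ has the leading term property at $H$ in this case too.

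By Corollary~\ref{cor:convex}, $\mathcal C$ has at most one element. By Theorem~\ref{thm:integral}, $\rho$ is induced by a homomorphism to a division ring.

It remains to show that $\rho(\alpha)>0$ for $0\neq\alpha\in KG$. Choose $k$ so large that the image of the support of $\alpha$ in $\Gamma$ injects into $Q_k$. Apply Lemma~\ref{lem:vand} with $H=G$, $L=\ker(G\to Q_k)$, $P=\alpha$, and $\Phi=\{1\}$. Each nonzero entry of the row $\alpha^\Phi$ is supported in a single coset of $V$, so it has rank $1$. Therefore $|\Sigma|\rho(\alpha)\geqslant1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $(G_i)$ be a residual chain in $G$. For an $m\times n$ matrix $A$ over $KG$, let $\rho_i(A)$ be the $K$-rank of the induced map $K[G/G_i]^m\to K[G/G_i]^n$, divided by $[G:G_i]$. Each $\rho_i$ is a rank function.

We use the Abelian case of the approximation theorem for amenable groups \cite[Theorem 0.2]{LLS}. It says that, along any residual chain in $\Z^d$, the normalised ranks of a nonzero element of $K\Z^d$ tend to $1$. If $\alpha\neq0$ is supported in a subgroup $H\cong\Z^d$ of $G$, then $K[G/G_i]$ is a free module over $K[H/(H\cap G_i)]$. So $\rho_i(\alpha)$ is the normalised rank of $\alpha$ with respect to $H\cap G_i$, and $\rho_i(\alpha)\to1$.

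Thus the limit of $(\rho_i)$ along any non-principal ultrafilter belongs to $\mathcal C$. By Proposition~\ref{prop:C}, $\mathcal C$ consists of a single rank function $\rho$, induced by a division ring of fractions $\D$. The rank function of any division ring of fractions of $KG$ belongs to $\mathcal C$, so Cohn's theorem gives (1).

Since all the ultralimits agree, $\rho_i(A)\to\rho(A)$ for every matrix $A$ and every residual chain. Let $n_p$ be the number of orbits of $p$-cells of $X$, and regard the boundary maps $\partial_p$ as matrices over $KG$. Then
\[
\frac{b_p(G_i\backslash X;K)}{[G:G_i]}=n_p-\rho_i(\partial_p)-\rho_i(\partial_{p+1})
\longrightarrow n_p-\rho(\partial_p)-\rho(\partial_{p+1}).
\]
The limit is the $\D$-dimension of $H_p(\D\otimes_{KG}C_\bullet(X;K))$, which proves (2).
\end{proof}

\end{document}
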